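\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Invariant varieties of tensors are not defective]{Small invariant varieties of tensors are not secant defective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every secant variety of an invariant variety of tensors has the expected dimension, provided that the dimension of the variety is small compared with that of the ambient space. The proof uses collisions of subspaces that move a prescribed number of linear conditions from one layer of a tensor space to another. As applications we find the dimensions of all secant varieties of the varieties of principal minors of large matrices and of tangential varieties of large Segre products. We also determine, up to one, the largest number of components for which a general mixture of determinantal point processes on $n\geq 170$ points is identifiable.
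\end{abstract}

\maketitle

\section{Introduction}

Let $V=V_1\otimes\dots\otimes V_n$ be a tensor product of complex vector spaces of dimensions $q_i\geq 2$. Put $N=\dim V$ and $G=GL(V_1)\times\dots\times GL(V_n)$. A \emph{$G$-variety} is an irreducible closed subvariety $X\subset\PP V$ preserved by $G$. Examples include Segre products, their tangential varieties, the varieties of principal minors of matrices, and tensor network varieties.

Let $d$ be the dimension of the affine cone $\widehat X$. The \emph{secant variety} $\sigma_k(X)$ is the closure of the union of the spans of $k$ points of $X$. Its cone has dimension at most $\min(kd,N)$, and $X$ is \emph{not defective} if equality holds for every $k$. The best general result is due to Blomenhofer and Casarotti, who built on work of \AA dlandsvik \cite{Ad}. They treat arbitrary irreducible representations, and in our setting their result reads as follows.

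\begin{theorem}[\cite{BC}]\label{thm:BC}
If $X$ is a $G$-variety, then $\sigma_k(X)$ has the expected dimension for $k\leq N/d-d$ and for $k\geq N/d+d$.
\end{theorem}

About $2d$ values of $k$ remain. They decide how many points of $X$ are needed to span a general tensor, and how many components a mixture model can have before its parameters become redundant.

\begin{problem}\label{problem}
Find the dimension of $\sigma_k(X)$ in the remaining range.
\end{problem}

Complete answers to questions of this kind have been obtained one family at a time. Catalisano, Geramita and Gimigliano treated products of lines \cite{CGG}. For Segre powers of larger projective spaces, Abo, Ottaviani and Peterson settled all but a few values of $k$ \cite{AOP}. For Segre--Veronese varieties see \cite{ABGO,GO}. Tangential varieties have been treated for Veronese varieties \cite{AV} and for Segre--Veronese surfaces \cite{CO}. We solve Problem \ref{problem} for every $G$-variety of sufficiently small dimension.

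\begin{theorem}\label{thm:main}
Suppose that $q_i\leq q$ for all $i$, and let $X\subset \PP V$ be a $G$-variety with $\dim\widehat X=d$. If
\[
N\geq 14\,q\,d^{\,8+3\log_2 q},
\]
then $X$ is not defective. In particular, a general tensor is a sum of $\lceil N/d\rceil$ points of $\widehat X$, and of no fewer.
\end{theorem}

\begin{remark}
For binary tensors the hypothesis is $2^n\geq 28d^{11}$. Some such hypothesis is necessary. For even $n\geq4$, the rank one matrices of size $2^{n/2}\times 2^{n/2}$ form a defective $G$-variety with $d<2\sqrt N$. We have not optimized the exponent $11$, and we say nothing about small formats. For fixed $q$, the theorem applies for all large $n$ to any family whose dimension grows polynomially in $n$.
\end{remark}

Our main application concerns principal minors. Identify $(\CC^2)^{\otimes n}$ with the space of multi-affine polynomials in $y_1,\dots,y_n$. For an $n\times n$ matrix $A$ put
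\[
f_A=\det\big(\mathrm{Id}+\operatorname{diag}(y)A\big)=\sum_{S\subset\{1,\dots,n\}}\det(A_S)\prod_{i\in S}y_i .
\]
Let $P_n$ be the closure of the set of all $[f_A]$, and let $Z_n$ be the closure of the set of $[f_A]$ with $A$ symmetric. Both are $G$-varieties \cite{BR,HS,LS,Oe}.

When $A$ is positive definite, the coefficients of $f_A/\det(\mathrm{Id}+A)$ form a probability distribution on subsets of $\{1,\dots,n\}$, called a \emph{determinantal point process} \cite{KT}. We call a mixture of $k$ such processes \emph{identifiable} if it determines the $k$ component distributions and their weights, up to order.

\begin{theorem}\label{thm:dpp}
Let $n\geq170$. Then $Z_n$ and $P_n$ are not defective. Put $d=\binom{n+1}{2}+1$ in the case of real symmetric matrices and $d=n^2-n+2$ in the case of Hermitian matrices, and let $k_0=\lfloor 2^n/d\rfloor$. For almost all weights and positive definite matrices, the mixture of $k$ determinantal point processes
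\begin{enumerate}
\item is identifiable if $k<k_0$,
\item has finitely many decompositions if $k=k_0$,
\item has infinitely many decompositions if $k>k_0$.
\end{enumerate}
\end{theorem}

We do not decide uniqueness when $k=k_0$. For tangential varieties we obtain an exponent that does not depend on $q$.

\begin{theorem}\label{thm:tan}
Let $\tau\subset\PP V$ be the tangential variety of the Segre product of $\PP V_1,\dots,\PP V_n$, and let $d=\dim\widehat\tau$, so that $d\leq 1+2\sum_i(q_i-1)$. If $N\geq 14d^{15}$, then $\tau$ is not defective.
\end{theorem}

The proof is organized as follows. By Terracini's lemma it is enough to compute the dimension of a sum of general $G$-translates of one subspace $R\subset V$. In Section \ref{sec:translates} we do this when there is room to spare, using the stationarity argument of \cite{Ad,BC}.

In Section \ref{sec:monomial} we degenerate $R$ to a monomial subspace and cut $V$ into layers, so that each suitably placed translate meets some layer in a single line. These lines provide the room needed in each layer. Such splittings go back to the Horace method \cite{AH,AOP,CGG}, which was combined with Theorem \ref{thm:BC} in \cite{ABGO}.

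The remaining obstacle is that some layers may receive too many conditions and others too few. Collisions are a familiar tool in interpolation problems \cite{Ev,GO}, and in Section \ref{sec:transfer} we construct, for arbitrary $R$, collisions that correct this imbalance exactly. This is the new step. Section \ref{sec:proof} completes the proofs of Theorems \ref{thm:main} and \ref{thm:tan}, and Section \ref{sec:minors} proves Theorem \ref{thm:dpp}.

\section{General translates of a subspace}\label{sec:translates}

Let $H$ be a connected algebraic group and $M$ an irreducible rational $H$-module. Fix subspaces $R_1,\dots,R_p\subset M$ and an integer $\delta\geq\sum_t\dim R_t$. For a vector $m=(m_1,\dots,m_p)$ of nonnegative integers, let $S(m)$ be the sum of $m_t$ translates of $R_t$ for each $t$, taken by independent general elements of $H$. The \emph{load} of $m$ is $\ell(m)=\sum_t m_t\dim R_t$. Write $\one=(1,\dots,1)$.

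The next lemma adapts the argument of \cite{BC} to several subspaces and an additional fixed subspace.

\begin{lemma}\label{lem:room}
Let $E\subset M$ be a fixed subspace of dimension $e$.
\begin{enumerate}
\item[(a)] If $\ell(m)+\delta\max(\delta,e)<\dim M$, then $\dim(E+S(m))=e+\ell(m)$.
\item[(b)] If $\ell(m)>\dim M$, then $S(m+\delta\one)=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Claim 1:} If $E\cap S(m)\neq0$, then $S(m+e\one)=M$.

The numbers $a_j=\dim(E\cap S(m+j\one))$ are nondecreasing and lie between $1$ and $e$. Hence $a_j=a_{j+1}$ for some $j<e$. Put $m'=m+j\one$. Sending a tuple of group elements to $E\cap S(m')$ defines a rational map from a power of $H$ to the Grassmannian $Gr(a_j,E)$.

Take a general tuple of type $m'+\one$. Each of its subtuples of type $m'$ is general, and gives the same intersection with $E$ as the whole tuple does. So the rational map is unchanged when one argument is replaced by a general element of $H$. It is therefore constant, with some value $E_0\neq0$.

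Thus $E_0\subset S(m')$ for general tuples. Translating the tuple shows that, for each fixed $h\in H$, we also have $hE_0\subset S(m')$ for general tuples. Finitely many of the $hE_0$ span $M$, so $S(m')=M$.

\textbf{Claim 2:} If the sum defining $S(m)$ is not direct, then $S(m+\delta\one)=M$.

One of the translates meets the sum of the others. After translating the whole tuple, we may take it to be $R_t$ itself, and the others remain general. Now apply Claim 1 with $R_t$ in place of $E$.

Part (b) follows from Claim 2. Under the hypothesis of (a), neither $S(m+e\one)$ nor $S(m+\delta\one)$ can equal $M$, so (a) follows from the two claims.
\end{proof}

\section{Monomial subspaces and their slices}\label{sec:monomial}

\subsection{Reduction to monomial subspaces}
We say that a subspace $R\subset V$ of dimension $d$ has \emph{maximal rank} if, for every $k$ and general $g_1,\dots,g_k\in G$,
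\[
\dim(g_1R+\dots+g_kR)=\min(kd,N).
\]
It suffices to check this for $k=\lfloor N/d\rfloor$ and $k=\lceil N/d\rceil$. The dimension of a sum of subspaces is lower semicontinuous, so $R$ has maximal rank if some limit of its translates does.

Choose a basis $e_0,\dots,e_{q_i-1}$ of each $V_i$. This gives a basis $e_\alpha$ of $V$, indexed by $\alpha\in\prod_i\{0,\dots,q_i-1\}$. Let $B\subset G$ be the product of the upper triangular subgroups. By Borel's fixed point theorem, the closure of the $B$-orbit of $R$ in $Gr(d,V)$ contains a $B$-stable subspace. The $e_\alpha$ have distinct weights, so this subspace is
\[
R_\Delta=\operatorname{span}\{e_\alpha:\alpha\in\Delta\}
\]
for a set $\Delta$ that is closed under decreasing coordinates. We call such a set a \emph{down-set}. Our goal is the following statement.

\begin{prop}\label{prop:rank}
Suppose that $q_i\leq q$ for all $i$. Let $\Delta$ be a down-set of size $d\geq 1$ whose elements have at most $\nu$ nonzero coordinates, and let $\rho\geq\max(d,q^\nu)$. If
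\begin{equation}\label{eq:hyp}
N\geq14\,q\rho^3d^8,
\end{equation}
then $R=R_\Delta$ has maximal rank.
\end{prop}

Call a direction $i$ \emph{full} if $R=R'\otimes V_i$ for a subspace $R'$ of the product of the other factors. In that case $R$ has maximal rank if $R'$ does. Passing to $R'$ divides both $N$ and $d$ by $q_i$ and preserves the hypotheses, with the same $q$ and $\rho$. The case $d=1$ is immediate because $V$ is irreducible. Until the proof of Proposition \ref{prop:rank} is complete, we therefore assume that $d\geq2$ and that no direction is full.

\subsection{Slices and loads}
For $W\subset\{1,\dots,n\}$, write $V_W=\bigotimes_{i\in W}V_i$ and $G_W=\prod_{i\in W}GL(V_i)$. Index the basis of $V_W$ by the group $\Gamma_W=\prod_{i\in W}\ZZ/q_i$. Then
\[
V=\bigoplus_{\alpha\in \Gamma_W}e_\alpha\otimes V_{W^c},
\qquad
R=\bigoplus_{\alpha\in \Gamma_W}e_\alpha\otimes R_\alpha .
\]
We call the subspaces $R_\alpha\subset V_{W^c}$ the \emph{slices} of $R$. Their dimensions $w_\alpha$ add up to $d$. A \emph{copy of $R$ placed at $\beta\in \Gamma_W$} is a subspace
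\[
\bigoplus_{\alpha\in \Gamma_W}e_{\alpha+\beta}\otimes hR_\alpha,\qquad h\in G_{W^c}.
\]
It is a $G$-translate of $R$, since a cyclic shift of the basis of $V_i$ lies in $GL(V_i)$. If $k_\beta$ copies are placed at each $\beta$, the \emph{load at $\eta\in \Gamma_W$} is $\sum_\beta k_\beta w_{\eta-\beta}$.

\begin{lemma}\label{lem:peak}
For every $W$ and every nonzero $\kappa\in \Gamma_W$,
\[
\sum_\alpha w_\alpha w_{\alpha+\kappa}\leq\sum_\alpha w_\alpha^2-1 .
\]
\end{lemma}

\begin{proof}
Otherwise the Cauchy--Schwarz inequality gives $w_{\alpha+\kappa}=w_\alpha$ for all $\alpha$. Choose $j\in W$ with $1\leq\kappa_j\leq q_j-1$. Let $d_a$ be the number of elements of $\Delta$ whose $j$th coordinate is $a$. The sequence $d_0,\dots,d_{q_j-1}$ is nonincreasing, and it is invariant under the cyclic shift by $\kappa_j$. Hence
\[
d_{q_j-1}=d_{\kappa_j-1}\geq d_{\kappa_j}=d_0,
\]
so the sequence is constant. The sections of a down-set in direction $j$ are nested, so they are all equal. This makes $j$ a full direction.
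\end{proof}

Fix a maximal element $\mu\in\Delta$, and let $I$ be the set of positions of its nonzero coordinates. Put $s=|\Gamma_I|$, so that $s\leq q^\nu\leq\rho$. We call the $s$ summands $e_v\otimes V_{I^c}$, for $v\in \Gamma_I$, the \emph{layers} of $V$. Two layers are \emph{adjacent} if their indices differ in exactly one coordinate.

An element of $\Delta$ that agrees with $\mu$ on $I$ is coordinatewise at least $\mu$, and so equals $\mu$. Writing $\mu$ also for its restriction to $W$, we obtain
\begin{equation}\label{eq:line}
w_\mu=1\qquad\text{whenever } W\supset I.
\end{equation}

\section{Moving conditions between layers}\label{sec:transfer}

We now cut the layers into much smaller pieces. For $U\subset I^c$, let $\lambda(U)=\sum_\alpha w_\alpha^2$, computed with $W=U^c$. Then $1\leq\lambda(U)\leq d^2$. Enlarging $U$ merges slices, so it does not decrease $\lambda(U)$.

Starting from the empty set, add elements of $I^c$ to $U$ one at a time, and stop as soon as $\dim V_U\geq7\rho d^2\lambda(U)$. This happens because $N/s\geq 7\rho d^4$ by \eqref{eq:hyp}. Fix this $U$, and put $W=U^c$, $D=\dim V_U$ and $\lambda=\lambda(U)$. By construction,
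\begin{equation}\label{eq:D}
7\rho d^2\lambda\leq D<7q\rho d^2\lambda .
\end{equation}
We call the summands $e_\eta\otimes V_U$, for $\eta\in \Gamma_W$, the \emph{cells} of $V$. Each cell lies in one layer. Finally put
\[
t=\lfloor D/\lambda\rfloor+d+1,\qquad c=t\lambda-D .
\]
Since $2\leq d\leq\rho$, we have
\begin{equation}\label{eq:tc}
t>7\rho d^2,\qquad (t-d)\lambda>D,\qquad 0<c\leq(d+1)d^2\leq\tfrac32\rho d^2 .
\end{equation}

\begin{prop}\label{prop:transfer}
Let $\gamma,\gamma'\in \Gamma_W$ differ in exactly one coordinate $i\in I$, and let $b$ be an integer with $0\leq b\leq\rho d$. Place $tw_\alpha$ copies of $R$ at $\gamma-\alpha$ for every $\alpha\in \Gamma_W$, and $b$ further copies at $\gamma-\mu$. Let $p=td+b$ be the number of copies, and let $\ell_\eta$ be the load at $\eta$.

Then there is a subspace $E=\bigoplus_\eta e_\eta\otimes E_\eta$ which is a limit of direct sums of $p$ translates of $R$, and which satisfies
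\[
\dim E_\eta=
\begin{cases}
\ell_\eta-(c+b)&\text{if }\eta=\gamma,\\
\ell_\eta+(c+b)&\text{if }\eta=\gamma',\\
\ell_\eta&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
The loads are
\[
\ell_{\gamma+\kappa}=t\sum_\alpha w_\alpha w_{\alpha+\kappa}+b\,w_{\mu+\kappa}.
\]
By \eqref{eq:line}, \eqref{eq:tc} and Lemma \ref{lem:peak},
\begin{align}
\ell_\gamma&=D+c+b\leq D+2\rho d^2,\label{eq:over}\\
\ell_\eta&\leq t(\lambda-1)+bd=D+c-t+bd<D-\tfrac92\rho d^2\qquad(\eta\neq\gamma).\label{eq:under}
\end{align}
So exactly one cell is overloaded.

\textbf{Claim 1:} If the $p$ copies are moved by general elements of $G_U$, their sum contains the cell $\gamma$ and has dimension $\ell_\eta$ in each other cell $\eta$.

Each cell is an irreducible $G_U$-module. The components of the copies in it are independent general translates of slices $R_\alpha$, so Lemma \ref{lem:room} applies with $\delta=d$. For $\eta\neq\gamma$, use part (a) with the zero subspace, together with \eqref{eq:under}. In the cell $\gamma$, each nonzero slice $R_\alpha$ occurs at least $tw_\alpha\geq(t-d)w_\alpha+d$ times. Since $(t-d)\lambda>D$, part (b) shows that this cell is filled.

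Now let $GL_2$ act on the plane in $V_i$ spanned by $e_{\gamma_i}$ and $e_{\gamma'_i}$, fixing the other basis vectors. Put $H=GL_2\times G_U\subset G$. Then $V$ is a direct sum of irreducible $H$-modules, which we call \emph{blocks}. Each block is a single cell or the sum of two cells, and the cells $\gamma$ and $\gamma'$ form one block. Every $H$-translate of a placed copy is the direct sum of its intersections with the blocks.

\textbf{Claim 2:} If the $p$ copies are moved by general elements of $H$, their sum is direct.

We check this in each block. Up to the action of $H$, the component of a copy in the block depends only on where the copy is placed. Over all places, the dimensions of these components add up to at most $2d$. By \eqref{eq:over} and \eqref{eq:under}, the dimension of the block exceeds its load by more than $\frac52\rho d^2>(2d)^2$. So Lemma \ref{lem:room}(a) applies with $\delta=2d$.

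By Claim 2, taking the sum defines a rational map $H^p\dashrightarrow Gr(pd,V)$. The closure of its graph surjects onto $H^p$, because the Grassmannian is complete. Let $E$ be a point of this closure lying over a point of $G_U^p$ for which Claim 1 holds.

The following properties are closed, so they pass to $E$. It is the direct sum of its intersections with the blocks. Each of these intersections has dimension equal to the load of the block. Finally, $E$ contains the $p$ copies of Claim 1.

In each block other than $\{\gamma,\gamma'\}$, comparing dimensions shows that $E$ agrees with the sum of these copies. In the remaining block, $E$ contains the whole cell $\gamma$, which has dimension $D=\ell_\gamma-(c+b)$. There $E$ is therefore the direct sum of this cell and a subspace of the cell $\gamma'$ of dimension $\ell_{\gamma'}+c+b$.
\end{proof}

If $\gamma$ and $\gamma'$ lie in the layers $v$ and $v'$, we call $E$ a \emph{transfer from $v$ to $v'$ with parameter $b$ and center $\gamma$}. We record three facts about transfers.
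\begin{enumerate}
\item[(T1)] The number $c$ is the same for all transfers.
\item[(T2)] By \eqref{eq:D}, a transfer uses at most $(7q\rho d^2+d+1)d+\rho d\leq8q\rho d^3$ copies of $R$.
\item[(T3)] A transfer lies in the sum of at most $d^2$ cells, whose positions relative to $\gamma$ depend only on $v$ and $v'$.
\end{enumerate}
For (T3), these cells are $\gamma'$ and the at most $d^2-d+1$ cells $\gamma-\alpha+\alpha'$ with $w_\alpha w_{\alpha'}\neq0$.

\section{Dimensions of secant varieties}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Let $k$ be $\lfloor N/d\rfloor$ or $\lceil N/d\rceil$, and put $K=16q\rho^2d^3$. By \eqref{eq:hyp} and $d\geq2$,
\begin{equation}\label{eq:many}
\lfloor k/s\rfloor>14q\rho^2d^7-2>K+Kd^2+d .
\end{equation}
In this proof, places and loads refer to $\Gamma_I$. A copy placed at a point of $\Gamma_W$ is in particular a copy placed at the restriction of that point to $I$.

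Distribute $k$ copies of $R$ over the $s$ places, with $\lfloor k/s\rfloor$ or $\lceil k/s\rceil$ copies at each. Let $\ell_v$ be the load of the layer $v$. Choose integers $\ell_v^*\in\{\lfloor kd/s\rfloor,\lceil kd/s\rceil\}$ with sum $kd$. Both $\ell_v$ and $\ell_v^*$ lie between $\lfloor k/s\rfloor d$ and $\lceil k/s\rceil d$, so $|\ell_v-\ell_v^*|\leq d$. Since $N/s$ is an integer, the $\ell_v^*$ are either all at most $N/s$ or all at least $N/s$. Hence
\begin{equation}\label{eq:sum}
\sum_v\min(\ell_v^*,N/s)=\min(kd,N).
\end{equation}

\textbf{Step 1: balancing the layers.}
Choose a spanning tree of the adjacency graph of the layers. There is an integer flow on this tree that turns $(\ell_v)$ into $(\ell_v^*)$. Its value on an edge is the sum of $\ell_v-\ell_v^*$ over one side of the edge, so its absolute value is at most $sd\leq\rho d$.

If an edge carries $b\geq0$ units from $v$ to $v'$, take a transfer from $v$ to $v'$ with parameter $b$, and a transfer from $v'$ to $v$ with parameter $0$. By (T1), together they move exactly $b$ units from $v$ to $v'$.

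This gives fewer than $2\rho$ transfers. We choose their centers one after another so that no two transfers share a cell. By (T3), at each stage fewer than $2\rho d^4$ centers are forbidden. By \eqref{eq:hyp} and \eqref{eq:D}, the number of cells in a layer is
\[
\frac{N}{sD}>\frac{14q\rho^3d^8}{\rho\cdot7q\rho d^4}=2\rho d^4 ,
\]
so the choice is possible. The sum $F$ of the transfers is then direct, and it decomposes as $F=\bigoplus_v e_v\otimes F_v$.

By (T2), the transfers use at most $K$ copies in total, so $\dim F\leq Kd$. For each copy used by a transfer, remove one of our $k$ copies from the same place. This is possible by \eqref{eq:many}. By Proposition \ref{prop:transfer}, in every layer $v$ the dimension of $F_v$ and the load of the remaining copies add up to $\ell_v^*$.

\textbf{Step 2: a single layer.}
Keep $F$ fixed, and move the remaining copies by independent general elements of $G_{I^c}$. Let $\Sigma=\bigoplus_v e_v\otimes\Sigma_v$ be the sum of $F$ and these copies. We claim that
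\begin{equation}\label{eq:layer}
\dim\Sigma_v=\min(\ell_v^*,N/s).
\end{equation}
By \eqref{eq:line}, each copy placed at $v-\mu$ meets the layer $v$ in a line. By \eqref{eq:many}, more than $Kd^2+d$ such copies remain. Set them aside. Since $\ell_v^*\leq N/s+d$, the other copies have load less than $N/s-Kd^2$ in this layer. Lemma \ref{lem:room}(a), with $\delta=d$ and the fixed subspace $F_v$, shows that their components and $F_v$ form a direct sum.

Now add the lines one at a time. Each is a general translate of a line in the irreducible module $V_{I^c}$, independent of what came before. So each raises the dimension by one until the layer is full. This proves \eqref{eq:layer}.

\textbf{Step 3: all layers.}
For each $v$, equation \eqref{eq:layer} holds on a dense open subset of the same power of $G_{I^c}$. It therefore holds for all $v$ at once, and \eqref{eq:sum} gives $\dim\Sigma=\min(kd,N)$. Each transfer is a limit of sums of as many translates of $R$ as it replaced. By semicontinuity, some sum of $k$ translates of $R$ has dimension at least $\min(kd,N)$, and then so does a general one.
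\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be the tangent space to $\widehat X$ at a smooth point $x$, and degenerate it to some $R_\Delta$. A down-set containing an element with $\nu$ nonzero coordinates has at least $2^\nu$ elements. So Proposition \ref{prop:rank} applies with $\rho=q^{\log_2d}=d^{\log_2q}$, and $R$ has maximal rank.

The image of the differential of the addition map $\widehat X^k\to V$ at $(g_1x,\dots,g_kx)$ is $g_1R+\dots+g_kR$. Hence the cone over $\sigma_k(X)$ has dimension $\min(kd,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tan}]
Let $O_j$ be the span of the $e_\alpha$ for which $\alpha$ has at most $j$ nonzero coordinates. The cone $\widehat\tau$ is the closure of $G\cdot O_1$. By generic smoothness, its tangent space at a general $z\in O_1$ is $R=O_1+\mathfrak g z$, where $\mathfrak g$ is the Lie algebra of $G$. Thus $R\subset O_2$.

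Since $O_2$ is $B$-stable, the degeneration $R_\Delta$ also lies in $O_2$, and we may take $\nu=2$. Put $q=\max_iq_i$. Then $q\leq\dim O_1\leq d$, so we may take $\rho=d^2$, and $N\geq14d^{15}$ implies \eqref{eq:hyp}. We conclude as in the previous proof.
\end{proof}

\section{Mixtures of determinantal point processes}\label{sec:minors}

To pass from dimensions to uniqueness we use a theorem of Massarenti and Mella.

\begin{theorem}[\cite{MM}]\label{thm:MM}
Let $X\subset\PP^{N-1}$ be an irreducible variety of dimension $d-1$, not contained in a hyperplane, whose Gauss map is generically finite. Suppose that $(k+1)d\leq N$ and that $\sigma_{k+1}(X)$ has the expected dimension. Then a general point of $\sigma_k(X)$ lies in the span of a unique set of $k$ points of $X$.
\end{theorem}

A $G$-variety is never contained in a hyperplane, so only the Gauss map needs attention. The dimensions in the next proposition are well known \cite{HS,LS}, and we recover them along the way.

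\begin{prop}\label{prop:gauss}
Let $n\geq10$. The cones over $Z_n$ and $P_n$ have dimensions $\binom{n+1}2+1$ and $n^2-n+2$, and both varieties have generically finite Gauss maps.
\end{prop}

\begin{proof}
Let $A$ be general, and write $\partial_Ef_A$ for the derivative of $f_A$ in the direction of a matrix $E$. In the case of $Z_n$, both $A$ and the directions are symmetric. The tangent space to the cone is $T=\{zf_A+\partial_Ef_A\}$, where $z\in\CC$. In the case of $P_n$, call $E$ \emph{trivial} if $E=[\Lambda,A]$ for a diagonal matrix $\Lambda$. In the case of $Z_n$, call only $E=0$ trivial.

\textbf{Claim 1:} We have $zf_A+\partial_Ef_A=0$ if and only if $z=0$ and $E$ is trivial.

Sufficiency is clear. Conversely, the constant and linear terms give $z=0$ and $E_{ii}=0$. Put $\theta_{ij}=E_{ij}/A_{ij}$. The coefficient of $y_iy_j$ gives $\theta_{ij}+\theta_{ji}=0$, which settles the symmetric case. In the other case, the coefficient of $y_iy_jy_l$ is then
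\[
(A_{ij}A_{jl}A_{li}-A_{ji}A_{lj}A_{il})(\theta_{ij}+\theta_{jl}+\theta_{li}).
\]
The first factor is nonzero, so $\theta_{ij}=\theta_{i1}-\theta_{j1}$ and $E$ is trivial. This proves Claim 1 and the dimension formulas. It also shows that triviality can be checked on principal $3\times3$ submatrices.

It remains to show that the Gauss map has injective differential at $[f_A]$. So assume that $\partial_E\partial_Ff_A\in T$ for every direction $F$. We must prove that $E$ is trivial.

Fix an index $i$, and let a prime denote deletion of row and column $i$. Let $u_i$ and $v_i^{\mathsf T}$ be the $i$th column and row of $A$ without the diagonal entry.

\textbf{Claim 2:} There are vectors $x,x'$ such that $E'+u_ix^{\mathsf T}+x'v_i^{\mathsf T}$ is trivial for $A'$.

A Schur complement gives
\begin{equation}\label{eq:schur}
f_A=f_{A'}+y_i\big(A_{ii}f_{A'}-\partial_{u_iv_i^{\mathsf T}}f_{A'}\big).
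\end{equation}
Taking for $F$ the matrix unit in position $(i,i)$, we obtain
\[
y_i\,\partial_{E'}f_{A'}=zf_A+\partial_Cf_A
\]
for some $z$ and $C$. Set $y_i=0$ and apply Claim 1 to $A'$. This shows that $z=0$ and that $C'$ is trivial. After subtracting a trivial matrix from $C$, we may assume that $C'=0$.

Let $x^{\mathsf T}$ and $x'$ be the $i$th row and column of $C$ without the diagonal entry. By \eqref{eq:schur},
\[
\partial_{E'}f_{A'}=C_{ii}f_{A'}-\partial_{u_ix^{\mathsf T}+x'v_i^{\mathsf T}}f_{A'} ,
\]
and Claim 1 gives Claim 2.

Now let $J$ be the complement of three indices, say $1,2,3$, and restrict $u_i$ and $v_i$ to $J$. For $i\leq3$, let $\mathcal U_i$ be the space of $J\times J$ matrices of the form $u_ix^{\mathsf T}+x'v_i^{\mathsf T}$. The three $u_i$ are linearly independent, and so are the three $v_i$. In bases that begin with these vectors, $\mathcal U_i$ consists of the matrices supported on row $i$ and column $i$. Hence $\mathcal U_1\cap\mathcal U_2\cap\mathcal U_3=0$. In the symmetric case, Claim 2 now gives $E_J=0$.

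In the other case, no nonzero matrix $[\Lambda,A_J]$ with $\Lambda$ diagonal lies in $\mathcal U_1+\mathcal U_2+\mathcal U_3$. Indeed, this is an open condition on the two linearly independent triples, and these are general independently of $A_J$. So it suffices to check it when they are six distinct coordinate vectors. Since $|J|\geq7$, there is a seventh index $j$. For every other $l\in J$, at least one of the entries $(j,l)$ and $(l,j)$ of $[\Lambda,A_J]$ must vanish, so $\Lambda$ is scalar.

Claim 2 writes $E_J$ in three ways as a trivial matrix plus an element of some $\mathcal U_i$. By the previous paragraph the three trivial parts agree. The remainder lies in $\mathcal U_1\cap\mathcal U_2\cap\mathcal U_3=0$, so $E_J$ is trivial.

In both cases every triple of indices lies in some such $J$. Hence $E$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dpp}]
Let $X$ be $Z_n$ or $P_n$. We have $d\leq n^2$, and $2^n\geq28n^{22}$ for $n\geq170$. So $X$ is not defective by Theorem \ref{thm:main}. In particular the addition map $\widehat X^k\to V$ is generically finite for $k\leq k_0$. If $k<k_0$, then $(k+1)d\leq2^n$. By Theorem \ref{thm:MM} and Proposition \ref{prop:gauss}, a general fiber then consists of one tuple and its permutations.

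The positive definite real symmetric matrices form an open subset of a real form of the space of complex symmetric matrices. Likewise, the positive definite Hermitian matrices form an open subset of a real form of the space of all complex matrices. So the weights and matrices that give a tuple in a fixed proper closed subcone of $\widehat X^k$ form a set of measure zero. This proves (1) and (2).

For the same reason, near a general point the positive multiples of the distributions form a real manifold of dimension $d$. If $k>k_0$, then $kd>2^n$. By the constant rank theorem, the addition map on $k$-tuples of such multiples has a fiber of positive dimension through almost every point. This proves (3).
\end{proof}

\section{Conclusion}

The secant dimensions of a $G$-variety are controlled by the translates of one tangent space. We degenerated this space to a monomial subspace and spread its translates over the layers of $V$, so that every layer received many general lines. The collisions of Proposition \ref{prop:transfer} made the numbers of conditions in the layers differ by at most one. Each layer could then be handled separately by Lemma \ref{lem:room}.

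No property of the variety other than its invariance and its dimension was used, which gives Theorem \ref{thm:main}. For principal minors, the finiteness of the Gauss map turned this dimension count into the identifiability statement of Theorem \ref{thm:dpp}.

\end{document}
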